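\documentclass[reqno,11pt]{amsproc}

\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\DeclareTextFontCommand{\emph}{\bfseries\em}

\begin{document}

\title[Tori of Hadamard Matrices in Prime Orders]
{Tori of Complex Hadamard Matrices\\ in Infinitely Many Prime Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for infinitely many primes~$p$ there are infinitely many non-equivalent complex Hadamard matrices of order~$p$. More precisely, for~$x^{1-o(1)}$ primes~$p\le x$ we construct a family with at least~$\sqrt p/200$ parameters. Thus Popa's finiteness conjecture, which Petrescu disproved for five primes, fails infinitely often. The construction is based on balanced configurations, which split the orthogonality relations into independent parts. In order to reach prime orders we apply a theorem of Bombieri, Friedlander and Iwaniec. We also show that the non-unitary version of the conjecture fails for every prime~$p\ge7$.
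\end{abstract}

\maketitle

\section{Introduction.}
Consider an $n\times n$ matrix~$H$ with entries in the unit circle~$\T$. It is a \emph{complex Hadamard matrix} if~$HH^*=nI$. Writing~$H_{ax}=e^{i\theta_{ax}}$, the condition reads
\begin{equation}\label{eq:main}
\sum_{x=1}^n e^{i(\theta_{ax}-\theta_{bx})}=0,\qquad\text{for all } a\ne b.
\end{equation}
Two such matrices are \emph{equivalent} if they differ by permutations and rescalings of rows and columns. A \emph{family with~$d$ parameters} is a continuous map from~$\T^d$ to the complex Hadamard matrices of a given order which meets each equivalence class finitely many times.

Every composite order carries a family with at least one parameter~\cite{Dita}. Prime orders are more rigid. For~$n=2,3,5$ the Fourier matrix is the only solution up to equivalence~\cite{Haagerup}, and Popa~\cite{Popa} suggested that this holds for every prime. Other solutions were found in~\cite{HJ,MW}, but they left standing the weaker form of his conjecture, that a prime order has only finitely many classes.

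On the other hand, Petrescu~\cite{Petrescu} found continuous families of orders~$7$, $13$, $19$, $31$ and~$79$. His examples are discussed in~\cite{Nicoara,TZ,Szollosi}. To our knowledge it has remained open whether they are sporadic: are there infinitely many primes with a continuous family? We show that there are.

\begin{theorem}\label{thm:main}
For~$x^{1-o(1)}$ primes~$p\le x$ there is a family of complex Hadamard matrices of order~$p$ with at least~$\sqrt p/200$ parameters.
\end{theorem}

Complex Hadamard matrices describe pairs of orthogonal maximal abelian $*$-subalgebras of~$M_n(\C)$, or equivalently pairs of mutually unbiased bases~\cite{Haagerup,TZ}. In that language:

\begin{corollary}
For infinitely many primes~$p$ the algebra~$M_p(\C)$ contains uncountably many non-conjugate pairs of orthogonal maximal abelian $*$-subalgebras.
\end{corollary}

Our starting point is an idea of Sclosa~\cite{Sclosa}. A set of phases is \emph{balanced} if the corresponding unit vectors add up to zero. Sclosa builds Kuramoto networks whose parts see each other only through balanced sets. The equilibrium equations then decouple, the parts can be phase-shifted, and a torus of equilibria appears. Equation~\eqref{eq:main} also asks for balanced sets, and we decouple it in the same way.

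In Section~\ref{sec:tools} we write a matrix as a sum of \emph{layers} whose rows are mutually balanced inside every block, so that~\eqref{eq:main} can be solved one layer at a time. The blocks are a variant of Kharaghani's rank-one blocks~\cite{Kharaghani}, and the layers come from the Goethals--Seidel array~\cite{GS}.

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. There are two difficulties. The order must be~$1$ modulo the block size, and the entries must have modulus exactly~$1$. One special layer takes care of the first. For the second we pass weight from layer to layer along a chain, in the manner of spectral tetris~\cite{Tetris}. The free parameters multiply some entries by~$\lambda$ and others by~$\bar\lambda$, as they do in Petrescu's examples.

In Section~\ref{sec:small} we give a shorter construction, which reaches small primes. It also applies to \emph{type II matrices}, which are defined by allowing complex phases~$\theta_{ax}$ in~\eqref{eq:main} and describe orthogonal pairs of Cartan subalgebras of~$\mathfrak{sl}_n(\C)$, see~\cite{BZ}. For these matrices, rescalings and parameters range over~$\C^*$.

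\begin{theorem}\label{thm:small}
\begin{enumerate}[label=(\roman*)]
\item For every prime~$n\ge7$ there is a family of type II matrices of order~$n$ with~$\lfloor n/3\rfloor-1$ parameters.
\item Let~$\ell\ge2$, and suppose that~$\ell+1$ is a prime power or that~$\ell$ is an odd prime power. Then there is a family of complex Hadamard matrices of order~$\ell^2+\ell+1$ with~$\binom\ell2$ parameters.
\end{enumerate}
\end{theorem}

The bound~$n\ge7$ in~(i) is sharp, since orders~$2,3,5$ have finitely many classes of type II matrices~\cite{Nomura}. Part~(ii) adds~$43$, $73$, $157$, $241$, $307$, $601$ and~$757$ to Petrescu's list.

In the unitary case our methods do not cover every prime, and in particular they do not cover~$11$. However, we expect the following.

\begin{conjecture}
Every sufficiently large prime is the order of a continuous family of complex Hadamard matrices.
\end{conjecture}

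\section{Layers That Do Not Interact.}\label{sec:tools}
We write~$\one$ and~$J$ for the all-ones vector and matrix. The \emph{weight} of a complex number is its squared modulus. Two complex numbers~$z,w$ are \emph{in quadrature} if~$z\bar w$ is purely imaginary. In that case~$|z\pm w|^2=|z|^2+|w|^2$.

\subsection{Balanced Blocks.}

\begin{lemma}\label{lem:blocks}
Suppose that~$\ell/8$ is the order of a real Hadamard matrix. Let~$s_0,\dots,s_r\in\{1,2,4,8\}$ have sum~$\ell$, with~$s_0=1$. Then there are symmetric $\ell\times\ell$ matrices~$Q_0=J,Q_1,\dots,Q_r$ with entries~$\pm1$, and orthogonal projections~$\pi_0,\dots,\pi_r$ with sum~$I$, such that
\[
Q_j^2=\frac{\ell^2}{s_j}\,\pi_j,\qquad Q_iQ_j=0\quad(i\ne j).
\]
\end{lemma}
\begin{proof}
Let~$H_s$ be the symmetric Sylvester matrix of order~$s$. A \emph{piece of size~$s$} is a $\pm1$ vector~$h$ of length~$\ell/s$. To it we associate
\[
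Q=H_s\otimes hh^T,\qquad \pi=I_s\otimes hh^T/|h|^2,
\]
so that~$Q^2=\ell^2\pi/s$. The rows of the given Hadamard matrix are pieces of size~$8$ whose projections have sum~$I$. We may assume that one of them is~$\one$.

If~$s>1$, the projection of~$h$ is the sum of the projections of the two pieces~$(1,\pm1)\otimes h$ of size~$s/2$. Split all pieces of size~$8$ that are not needed, then those of size~$4$, then those of size~$2$. This gives the prescribed sizes. Since~$s_0=1$, at least one piece is split at each stage, and we always include the piece~$\one$. Finally, $Q_iQ_j=0$ because~$\pi_i\pi_j=0$.
\end{proof}

The identity~$Q_iQ_j=0$ says that the entrywise product of a row of~$Q_i$ and a row of~$Q_j$ is balanced. This is what decouples~\eqref{eq:main}.

\begin{lemma}\label{lem:layers}
Let~$Q_j$ and~$s_j$ be as in Lemma~\ref{lem:blocks}. Put~$n=k\ell+1$ and~$\rho=n/\ell^2$. Suppose that the $k\times k$ matrices~$Z_0,\dots,Z_r$ have the following properties:
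\begin{enumerate}[label=(\roman*)]
\item $\ell Z_0\one=-\one$ and~$\ell^2Z_0Z_0^*=nI-\ell J$;
\item $Z_jZ_j^*=s_j\rho I$ for every~$j\ge1$;
\item at each position at most two of the~$Z_j$ are non-zero, their entries are in quadrature, and the weights add up to~$1$.
\end{enumerate}
Then
\[
H=\begin{pmatrix}1&\one^T\\ \one&M\end{pmatrix},\qquad M=\sum_{j=0}^r Z_j\otimes Q_j,
\]
is a complex Hadamard matrix of order~$n$.
\end{lemma}
\begin{proof}
By~(iii) the entries of~$M$ have modulus~$1$. Since~$Q_j\one=0$ for~$j\ge1$, we have~$M\one=-\one$. All cross terms in~$MM^*$ vanish, so
\[
MM^*=(nI-\ell J)\otimes\pi_0+\sum_{j\ge1}nI\otimes\pi_j=nI-J.
\]
These two identities give~$HH^*=nI$.
\end{proof}

We call~$Z_j$ a \emph{layer} of \emph{size}~$s_j$.

\subsection{Tracks.}\label{sec:tracks}
Let~$S$ be the cyclic shift matrix and~$R$ the permutation matrix of~$x\mapsto-x$ on~$\Z/m\Z$. For real circulant matrices~$A,B,C,D$ of order~$m$, the Goethals--Seidel array~\cite{GS}
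\begin{equation}\label{eq:GS}
G=\begin{pmatrix}
A&BR&CR&DR\\
-BR&A&D^TR&-C^TR\\
-CR&-D^TR&A&B^TR\\
-DR&C^TR&-B^TR&A
\end{pmatrix}
\end{equation}
satisfies~$GG^T=I_4\otimes(AA^T+BB^T+CC^T+DD^T)$.

Let~$k=8m$. We index $k\times k$ matrices by triples~$(u,a,x)$, with~$u\in\{0,1,2,3\}$, $a\in\{1,2\}$ and~$x\in\Z/m\Z$. Fixing~$u$ in the row and~$u'$ in the column gives a \emph{cell}~$(u,u')$ of order~$2m$. Let~$\oplus$ denote bitwise addition. Each~$g\in\{1,2,3\}$ splits~$\{0,1,2,3\}$ into two pairs~$\{u,u\oplus g\}$. We order each pair increasingly and place a copy of~\eqref{eq:GS} on it. Call the resulting $k\times k$ matrix~$G_g(A,B,C,D)$.

Set one of the four arguments equal to~$S^x$ and the others equal to~$0$. The support of~$G_g$ is then that of a permutation matrix. We call it a \emph{track} and denote it by~$\mathcal A_x$, $\mathcal B_{g,x}$, $\mathcal C_{g,x}$ or~$\mathcal D_{g,x}$, according to the argument. Notice that~$\mathcal A_x$ does not depend on~$g$. Two facts can be read off~\eqref{eq:GS}.
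\begin{itemize}
\item For each~$g$, the~$2m$ tracks~$\mathcal C_{g,x}$ and~$\mathcal D_{g,x}$ partition the cells~$(u,u\oplus g)$. We call them the \emph{outer tracks} of~$g$.
\item Suppose that~$\Z/m\Z$ is partitioned into sets~$X_1,X_2,X_3$ with~$X_g=-X_g$. Then the tracks~$\mathcal A_x$, together with the tracks~$\mathcal B_{g,x}$ for~$x\in X_g$, partition the diagonal cells.
\end{itemize}

\begin{lemma}\label{lem:phase}
Let~$X=(X_{ab})$ be a $2\times2$ block matrix such that~$XX^*$ is scalar. If each~$X_{ab}$ is multiplied by~$c_{ab}\in\T$, where~$c_{11}c_{22}=c_{12}c_{21}$, then~$XX^*$ does not change.
\end{lemma}
\begin{proof}
We can write~$c_{ab}=c_ac_b'$ with~$c_a,c_b'\in\T$, so the operation rescales rows and columns.
\end{proof}

\subsection{Ordering Steps.}
We will need the following one-dimensional case of Steinitz's rearrangement lemma.

\begin{lemma}\label{lem:order}
Let~$p\in[0,1]$, and consider finitely many steps in~$[-0.29,0.71]$ whose sum added to~$p$ lies in~$[0,1]$. Then the steps can be ordered so that the walk starting at~$p$ stays in~$[0,1]$.
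\end{lemma}
\begin{proof}
Take a non-negative step when the current value is at most~$0.29$, and a negative step otherwise. If no step of the required kind is left, the rest of the walk is monotone and ends in~$[0,1]$.
\end{proof}

\section{Balanced Layers and Tori of Hadamard Matrices.}\label{sec:main}
Theorem~\ref{thm:main} will follow from the next statement.

\begin{proposition}\label{prop:main}
Let~$\ell$ be sufficiently large, and suppose that~$\ell/8$ is the order of a real Hadamard matrix. If
\[
n\equiv1\pmod{48\ell},\qquad 0.645\le n/\ell^2\le0.66,
\]
then there is a family of complex Hadamard matrices of order~$n$ with at least~$\sqrt n/200$ parameters.
\end{proposition}

Write~$n=8m\ell+1$, $k=8m$ and~$\rho=n/\ell^2$. Then~$m$ is a multiple of~$6$, and~$m\ge\sqrt n/10$ for large~$\ell$. We construct layers~$Z_0,\dots,Z_{2m}$ satisfying Lemma~\ref{lem:layers}. Error terms refer to~$\ell\to\infty$ and are uniform in~$\rho$.

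\subsection{The Bottom Layer.}
Put~$\zeta=e^{i\pi/4}$, and define real numbers by
\begin{gather*}
\alpha=\frac{\sqrt n-1}2,\qquad \gamma=\sqrt{n-\alpha^2/2},\qquad c_1=\frac\alpha{\sqrt2}-\gamma,\\
c_2+c_3=-1-\alpha,\qquad c_2-c_3=\sqrt{n-\alpha^2}.
\end{gather*}
Let~$\Pi=\operatorname{diag}(R,R)$. We define~$Z_0=N/\ell$, where the cells of~$N$ are
\begin{align*}
N_{u,u}&=\frac{\alpha\zeta}{\sqrt2}\,I, &
N_{u,u\oplus1}&=\bar\zeta\Big(\gamma\Pi+\frac{c_1}{2m}J\Big),\\
N_{u,u\oplus2}&=\frac{c_2}{2m}J, &
N_{u,u\oplus3}&=\frac{c_3}{2m}J.
\end{align*}

\begin{lemma}
The layer~$Z_0$ satisfies condition~(i) of Lemma~\ref{lem:layers}.
\end{lemma}
\begin{proof}
Split~$\C^k$ into the vectors that depend only on~$u$ and their orthogonal complement. Both spaces are invariant under~$N$. On the complement, $N$ acts as~$\zeta(\alpha I/\sqrt2-i\gamma\Sigma)$, where~$\Sigma$ is a real symmetric involution. This is~$\sqrt n$ times a unitary operator.

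On the first space, $N$ is convolution on the group~$(\{0,1,2,3\},\oplus)$ with
\[
\big(\alpha\zeta/\sqrt2,\ \alpha\bar\zeta/\sqrt2,\ c_2,\ c_3\big).
\]
The four characters are orthogonal eigenvectors, with eigenvalues
\[
\alpha+(c_2+c_3)=-1,\qquad \alpha-(c_2+c_3)=\sqrt n,\qquad i\alpha\pm(c_2-c_3).
\]
The first belongs to~$\one$, and the others have modulus~$\sqrt n$. Hence~$NN^*=nI-\frac{n-1}kJ=nI-\ell J$.
\end{proof}

Let us record the entries of~$Z_0$. Put~$\kappa_1=\bar\zeta$ and~$\kappa_2=\kappa_3=1$.
\begin{itemize}
\item On the diagonal cells, $Z_0$ is supported on~$\mathcal A_0$. There its entries are real multiples of~$\zeta$, of weight~$1-p_0$, where~$p_0=1-\rho/8+o(1)$.
\item On the outer tracks of~$g$, its entries are real multiples of~$\kappa_g$. On~$\mathcal C_{1,0}$, which is the support of the matrices~$\Pi$, they have weight~$\eta=7\rho/8+o(1)<1$. On every other outer track of~$g$ they have weight~$\varepsilon_g=c_g^2/(2m\ell)^2=O(m^{-2})$.
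\end{itemize}
Each outer track has to receive its missing weight from a single further layer. The tracks of the diagonal cells can be shared by two layers in any proportion, and we use this freedom to satisfy condition~(ii).

\subsection{Passing Weight Along a Chain.}
Put~$K=2m/3$, an even number. For~$g=1,2,3$, \emph{segment}~$g$ consists of the indices~$j$ with~$(g-1)K<j\le gK$. The group~$\Z/m\Z$ is the union of the two-element sets~$\{0,m/2\}$ and~$\{x,-x\}$. Since~$m/3$ is even, we can partition it into sets~$X_g=-X_g$ of size~$m/3$.

List the tracks of the diagonal cells as~$\mathcal T_0,\dots,\mathcal T_{2m-1}$. Here~$\mathcal T_{2x}=\mathcal A_x$, and the odd indices of segment~$g$ run through the tracks~$\mathcal B_{g,x}$ with~$x\in X_g$.

For~$j$ in segment~$g$ we define a real matrix~$Y_j=G_g(A,B,C,D)$. We choose~$A$ and~$B$ to be multiples of powers of~$S$, in such a way that~$Y_j$ has weight~$p_{j-1}$ on~$\mathcal T_{j-1}$ and weight~$1-p_j$ on~$\mathcal T_j$. This is possible, because one of these two tracks is of type~$\mathcal A$ and the other is of type~$\mathcal B_{g,\cdot}$. The numbers~$p_j\in[0,1]$ are determined below. We will have~$p_{2m}=1$, so no track~$\mathcal T_{2m}$ is needed.

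It remains to choose~$C$, $D$ and the size~$s_j$. Put~$\beta_g=\sqrt{1-\varepsilon_g}$. The first two layers are
\[
s_1=2,\quad (C,D)=(0,0);\qquad\qquad s_2=4,\quad (C,D)=(\sqrt{1-\eta}\,I,\ \beta_1I).
\]
Every other layer is of one of three types, where~$x\ne y$:
\[
\begin{array}{c|c|c|c}
\text{type}&s_j&(C,D)&\text{step}\\ \hline
\mathrm a&1&(0,0)&1-\rho\\
\mathrm b&4&\beta_g\,(S^x,\ S^x)&3-4\rho+o(1)\\
\mathrm c&8&\beta_g\,(S^x+S^y,\ S^x-S^y)&5-8\rho+o(1)
\end{array}
\]
We require that in each segment every exponent in~$\Z/m\Z$ is used by exactly one layer. In segment~$1$, the exponent~$0$ is used by layer~$2$. Then every outer track receives exactly its missing weight.

In all cases~$CC^T+DD^T=F_jI$ for a number~$F_j$. Therefore~$Y_jY_j^T=s_j\rho I$ if and only if
\begin{equation}\label{eq:step}
p_j=p_{j-1}+1+F_j-s_j\rho.
\end{equation}
We take~\eqref{eq:step} as the definition of~$p_j$. The difference~$p_j-p_{j-1}$ is the step listed in the table.

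\begin{lemma}\label{lem:schedule}
For large~$\ell$ the types can be chosen so that~$\sum_{j\ge1}s_j=\ell-1$, every~$p_j$ lies in~$[0,1]$, and~$p_{2m}=1$. Moreover, there are at least~$\sqrt n/200$ disjoint pairs of consecutive layers of type~$\mathrm a$.
\end{lemma}
\begin{proof}
From~\eqref{eq:step} we obtain~$p_1=2-17\rho/8+o(1)$ and~$p_2=5-7\rho+o(1)$. Both lie in~$[0,1]$.

Let~$\Phi_g$ and~$L_g$ be the sums of~$F_j$ and of~$s_j$ over segment~$g$. The number~$\Phi_g=2m+O(1)$ is the total missing weight of the outer tracks of~$g$, so it does not depend on our choices. We have
\[
p_{gK}=p_{(g-1)K}+K+\Phi_g-\rho L_g.
\]
Since~$\rho<1$, we can choose integers~$L_1$ and~$L_2$ such that~$p_K,p_{2K}\in[0,1]$. Put~$L_3=\ell-1-L_1-L_2$. Each row of~$Z_0$ has total weight~$\rho-1/\ell$, of which~$1-p_0$ lies on~$\mathcal A_0$. Hence
\[
\Phi_1+\Phi_2+\Phi_3=6m-(\rho-1/\ell)+(1-p_0),
\]
and consequently
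\[
p_{2m}=p_0+2m+\Phi_1+\Phi_2+\Phi_3-(\ell-1)\rho=1+8m+1/\ell-\ell\rho=1.
\]
It follows that~$L_g=8m/(3\rho)+O(1)$ for all three segments.

In segments~$2$ and~$3$, the numbers of layers of each type must satisfy
\[
n_{\mathrm a}+n_{\mathrm b}+n_{\mathrm c}=K,\qquad
n_{\mathrm a}+4n_{\mathrm b}+8n_{\mathrm c}=L_g,\qquad
n_{\mathrm b}+2n_{\mathrm c}=m.
\]
The solution is
\[
n_{\mathrm a}=L_g-4m,\qquad n_{\mathrm b}=2K-m-2n_{\mathrm a},\qquad n_{\mathrm c}=m-K+n_{\mathrm a}.
\]
In segment~$1$ the same formulas hold with~$(K,L_g,m)$ replaced by~$(K-2,L_1-6,m-1)$. In every case the solution is integral. The bounds on~$\rho$ give~$0.04m\le n_{\mathrm a}\le0.14m$ for large~$\ell$. Since~$2K-m=m-K=m/3$, the numbers~$n_{\mathrm b}$ and~$n_{\mathrm c}$ are positive as well.

In each segment, group the layers of type~$\mathrm a$ into pairs, with at most one left over. Treat a pair as a single step~$2-2\rho\le0.71$. All steps then lie in~$[-0.29,0.71]$. By Lemma~\ref{lem:order} we can order each segment so that the walk stays in~$[0,1]$; in segment~$1$ we start from~$p_2$. The value in the middle of a pair lies between the values at its ends, so it also belongs to~$[0,1]$. The number of pairs is at least~$3(0.02m-1)\ge\sqrt n/200$.
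\end{proof}

\subsection{Phases.}
The weights are now correct, and we have to put the layers in quadrature. Let
\[
\phi_0=\phi_1=\zeta,\qquad \phi_2=\phi_3=\bar\zeta.
\]
For~$j$ in segment~$g$, define~$Z_j$ by multiplying each cell~$(u,u)$ of~$Y_j$ by~$i^j\phi_u$ and each cell~$(u,u\oplus g)$ by~$\pm i\kappa_g$. Notice that
\[
\phi_u\phi_{u\oplus g}=\pm\kappa_g^2\qquad\text{for all } u \text{ and } g.
\]
Indeed, both sides are~$\pm i$ for~$g=1$ and~$\pm1$ for~$g=2,3$. We can therefore choose the signs so that Lemma~\ref{lem:phase} applies to each pair~$\{u,u\oplus g\}$. This gives~$Z_jZ_j^*=s_j\rho I$.

Suppose that~$Z_j$ has~$C=D=0$. Then it is supported on the diagonal cells. Each of them is a $2\times2$ block matrix, with one of the two tracks of~$Z_j$ on its diagonal blocks and the other on its off-diagonal blocks. To \emph{twist} a track at~$u$ by~$\lambda\in\T$ is to multiply its entries by~$\lambda$ in the rows~$(u,1,\cdot)$ and by~$\bar\lambda$ in the rows~$(u,2,\cdot)$. By Lemma~\ref{lem:phase}, twisting preserves~$Z_jZ_j^*$.

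We make one correction: in~$Z_1$ we twist~$\mathcal T_0$ by~$i$ at~$u=2$ and at~$u=3$. After this, all entries of~$Z_1$ on~$\mathcal T_0$ are real multiples of~$i\zeta$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Conditions~(i) and~(ii) of Lemma~\ref{lem:layers} have been verified. We check~(iii) on each track.
\begin{itemize}
\item An outer track of~$g$ is used by~$Z_0$ and by one other layer. Their entries are real multiples of~$\kappa_g$ and of~$i\kappa_g$.
\item The track~$\mathcal T_0$ is used by~$Z_0$ and~$Z_1$. Their entries are real multiples of~$\zeta$ and of~$i\zeta$.
\item For~$j\ge1$ the track~$\mathcal T_j$ is used by~$Z_j$ and~$Z_{j+1}$. In the cell~$(u,u)$ their entries are real multiples of~$i^j\phi_u$ and of~$i^{j+1}\phi_u$.
\end{itemize}
In each case the two weights add up to~$1$, and these tracks partition all positions. The sizes of the layers add up to~$\ell$, so Lemmas~\ref{lem:blocks} and~\ref{lem:layers} give a complex Hadamard matrix~$H$ of order~$n$.

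Now let~$\{j,j+1\}$ be one of the pairs of Lemma~\ref{lem:schedule}. Twist~$\mathcal T_j$ at~$u=0$ by the same~$\lambda_j\in\T$ in both~$Z_j$ and~$Z_{j+1}$. Condition~(ii) is preserved because both layers have~$C=D=0$. Condition~(iii) is preserved because no other layer uses~$\mathcal T_j$. The pairs are disjoint, so the~$\lambda_j$ can be chosen independently.

The effect on~$H$ is to multiply some entries by~$\lambda_j$ and others by~$\bar\lambda_j$, with disjoint sets of entries for different pairs. Hence different parameters give different matrices. All of them have first row and first column equal to~$\one$. An equivalence class contains at most~$(n!)^2$ such matrices, since this normalization determines the matrix once the two permutations are fixed.
\end{proof}

\subsection{Reaching the Primes.}
The modulus~$48\ell$ in Proposition~\ref{prop:main} is larger than~$\sqrt n$, so the Bombieri--Vinogradov theorem does not apply. We use the main theorem of~\cite{BFI} instead, for the residue~$1$. As usual, $\psi(x;q,1)$ is the sum of the von Mangoldt function over the integers~$n\le x$ with~$n\equiv1\pmod q$.

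\begin{theorem}[Bombieri, Friedlander, Iwaniec]\label{thm:BFI}
There is an absolute constant~$B$ such that, for~$x\ge y\ge3$ and~$Q^2\le xy$,
\[
\sum_{Q\le q<2Q}\Big|\psi(x;q,1)-\frac x{\varphi(q)}\Big|
\ll x\Big(\frac{\log y}{\log x}\Big)^2(\log\log x)^B.
\]
\end{theorem}

For bounded~$y$ this saves almost two logarithms. We can afford to spend one of them on the sparseness of the known Hadamard orders.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let~$Y$ be large. Let~$\mathcal L$ be the set of integers~$\ell=8(q+1)$ in~$[Y,1.001Y]$ such that~$q\equiv3\pmod4$ is prime. By Paley's theorem~\cite{Paley}, each~$\ell/8$ is the order of a real Hadamard matrix. By the prime number theorem in arithmetic progressions, $|\mathcal L|\gg Y/\log Y$.

Put~$x_1=0.65Y^2$ and~$x_2=0.66Y^2$. Apply Theorem~\ref{thm:BFI} at~$x_1$ and at~$x_2$, with~$Q=48Y$ and~$y=4000$. We obtain
\begin{align*}
\sum_{\ell\in\mathcal L}\big(\psi(x_2;48\ell,1)-\psi(x_1;48\ell,1)\big)
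&\ge\sum_{\ell\in\mathcal L}\frac{x_2-x_1}{48\ell}-O\Big(\frac{Y^2(\log\log Y)^B}{\log^2Y}\Big)\\
&\gg\frac{Y^2}{\log Y}.
\end{align*}
By the divisor bound, each integer contributes at most~$Y^{o(1)}$ to the left side. There are only~$O(Y)$ higher prime powers below~$x_2$. Hence there are~$Y^{2-o(1)}$ primes~$p\in(x_1,x_2]$ with~$p\equiv1\pmod{48\ell}$ for some~$\ell\in\mathcal L$. Each of them satisfies~$0.645\le p/\ell^2\le0.66$, so Proposition~\ref{prop:main} applies. To conclude, choose~$Y$ so that~$x_2=x$.
\end{proof}

\section{Small Primes and Type II Matrices.}\label{sec:small}
For a matrix~$W$ with non-zero entries, put~$W^\sharp_{xy}=1/W_{yx}$. Then~$W$ is of type II if and only if~$WW^\sharp=nI$.

Suppose that~$V$ has non-zero entries, that it is indexed by an abelian group of order~$\ell$, and that~$V_{xy}$ depends only on~$x-y$. Every character is an eigenvector of both~$V$ and~$V^\sharp$. We call the product of the two eigenvalues its \emph{power}. The powers add up to~$\operatorname{tr}VV^\sharp=\ell^2$.

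We glue such matrices along a \emph{linear space}. This is a finite set of points with a collection of lines, each of at least two points, such that any two points lie on exactly one line. A \emph{flag} is a pair~$(i,C)$ consisting of a line~$C$ and a point~$i\in C$.

\begin{lemma}\label{lem:glue}
To each point~$i$ of a linear space associate a matrix~$V_i$ as above, of order~$\ell_i$. Put~$n=\sum_i\ell_i$ and~$\ell_C=\sum_{i\in C}\ell_i$. Suppose that, for every~$i$,
\begin{enumerate}[label=(\roman*)]
\item the lines~$C\ni i$ are assigned distinct characters~$f_{iC}$ of the group of~$V_i$, and~$f_{iC}$ has power~$n-\ell_i(\ell_C-\ell_i)\ne0$;
\item every other character of that group has power~$n$.
\end{enumerate}
Then there is a family of type II matrices of order~$n$ with
\[
d=\#\mathrm{flags}-\#\mathrm{points}-\#\mathrm{lines}+1
\]
parameters. If the entries of all~$V_i$ lie in~$\T$ and~$\ell_C^2\le4n$ for all~$C$, then parameters in~$\T$ give complex Hadamard matrices.
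\end{lemma}
\begin{proof}
Let~$\delta_C,\delta'_C$ be the roots of~$z^2+\ell_Cz+n$. Then~$(\delta_C+\ell_i)(\delta_C'+\ell_i)$ is the power of~$f_{iC}$. Let~$v_{iC}$ be the eigenvalue of~$V_i$ at~$f_{iC}$, and put~$c_{iC}=v_{iC}/(\delta_C+\ell_i)$. Given~$t_{iC}\in\C^*$ for every flag, define a block matrix by
\[
W_{ii}=V_i,\qquad W_{ij}=\frac{t_{iC}}{t_{jC}}\,c_{jC}\,f_{iC}f_{jC}^*\quad(i\ne j),
\]
where~$C$ is the line through~$i$ and~$j$.

The quotient of two distinct characters is balanced, so different lines do not interact. More precisely, for each line~$C$ the span of the vectors~$f_{iC}$, $i\in C$, is invariant under~$W$ and~$W^\sharp$. In this basis they act as
\[
T(\delta_CI+L)T^{-1}\Gamma\qquad\text{and}\qquad \Gamma^{-1}T(\delta_C'I+L)T^{-1},
\]
where~$T=\operatorname{diag}(t_{iC})$, $\Gamma=\operatorname{diag}(c_{iC})$ and~$L_{ij}=\ell_j$. Since~$L^2=\ell_CL$, the product is~$nI$. The unassigned characters are eigenvectors of~$WW^\sharp$ with eigenvalue~$n$ by~(ii). Thus~$W$ is of type II. Under the additional hypotheses we have~$\delta'_C=\bar\delta_C$ and~$|c_{iC}|=1$, which proves the last claim.

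Set~$t_{iC}=1$ on a spanning tree of the point--line incidence graph. This leaves~$d$ parameters. Suppose that~$W(t')$ is a rescaling of~$W(t)$. Since the diagonal blocks agree, it multiplies~$W_{ij}$ by~$a_i/a_j$ for some constants~$a_i$. Hence~$t'_{iC}/t_{iC}=a_ib_C$ for some constants~$b_C$. This ratio equals~$1$ on the tree, and therefore everywhere. So each equivalence class is met at most~$(n!)^2$ times.
\end{proof}

The powers required of~$V_i$ add up to~$\ell_in-\ell_i(n-\ell_i)=\ell_i^2$. It is therefore enough to match all of them but one. We will use the Potts matrix~$J+(s-1)I$. All its non-trivial characters have power~$2-s-1/s$, and this can be any complex number.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
(i) Put~$k=\lfloor n/3\rfloor\ge2$. Take one line with~$k$ points and one further point, the hub, which is joined to each of them by a line of two points. Then~$d=k-1$. The required powers are non-zero because~$n$ is prime and all orders will be at least~$2$.

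If~$n=3k+1$, give the hub order~$k+1$ and the other points order~$2$. At each point all required powers but one are equal, so Potts matrices suffice.

If~$n=3k+2$, give the hub order~$k$, one other point order~$4$, and the rest order~$2$. Potts matrices suffice except at the point of order~$4$, which needs two characters of power~$n$. There we take the circulant matrix with first row~$(s,c,1,c)$, where~$2-s-1/s=n$. The two characters of order~$4$ have power~$n$. The trivial character has power~$(s+1+2c)(1/s+1+2/c)$. Since~$s\ne-1$, this takes every complex value as~$c$ ranges over~$\C^*$.

(ii) Put~$n=\ell^2+\ell+1$. Take a hub of order~$\ell+1$ and~$\ell$ points of order~$\ell$, and let every pair of points be a line. Then~$d=\binom\ell2$ and~$\ell_C^2\le(2\ell+1)^2<4n$. The hub needs~$\ell$ characters of power~$1$, so we take the Potts matrix with~$s=e^{i\pi/3}$.

Every other point needs~$\ell-1$ characters of power~$\ell+1$. If~$\ell+1=q$ is a prime power, take~$V_{xy}=\chi(x/y)$ on~$\F_q^*$, where~$\chi$ is a non-trivial additive character. If~$\ell=q$ is an odd prime power, take~$V_{xx}=1$ and~$V_{xy}=\epsilon\chi(x-y)$ for~$x\ne y$ on~$\F_q$, where~$\chi$ is the quadratic character and~$\epsilon^2=-\chi(-1)$. In the first case the non-trivial eigenvalues are Gauss sums of modulus~$\sqrt q$. In the second they are~$1\pm i\sqrt q$. In both cases the power is~$\ell+1$ and the entries lie in~$\T$, so Lemma~\ref{lem:glue} applies.
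\end{proof}

\begin{thebibliography}{99}

\bibitem{BFI}
{\sc E.~Bombieri, J.~B. Friedlander, and H.~Iwaniec}, {\em Primes in arithmetic progressions to large moduli. II}, Math. Ann., 277 (1987), pp.~361--393.

\bibitem{BZ}
{\sc A.~Bondal and I.~Zhdanovskiy}, {\em Orthogonal pairs and mutually unbiased bases}, J. Math. Sci., 216 (2016), pp.~23--40.

\bibitem{Tetris}
{\sc P.~G. Casazza, M.~Fickus, D.~G. Mixon, Y.~Wang, and Z.~Zhou}, {\em Constructing tight fusion frames}, Appl. Comput. Harmon. Anal., 30 (2011), pp.~175--187.

\bibitem{HJ}
{\sc P.~de~la Harpe and V.~F.~R. Jones}, {\em Paires de sous-alg\`ebres semi-simples et graphes fortement r\'eguliers}, C. R. Acad. Sci. Paris, 311 (1990), pp.~147--150.

\bibitem{Dita}
{\sc P.~Di\c{t}\u{a}}, {\em Some results on the parametrization of complex Hadamard matrices}, J. Phys. A, 37 (2004), pp.~5355--5374.

\bibitem{GS}
{\sc J.-M. Goethals and J.~J. Seidel}, {\em A skew Hadamard matrix of order 36}, J. Austral. Math. Soc., 11 (1970), pp.~343--344.

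\bibitem{Haagerup}
{\sc U.~Haagerup}, {\em Orthogonal maximal abelian $*$-subalgebras of the $n\times n$ matrices and cyclic $n$-roots}, in Operator Algebras and Quantum Field Theory (Rome, 1996), International Press, 1997, pp.~296--322.

\bibitem{Kharaghani}
{\sc H.~Kharaghani}, {\em New class of weighing matrices}, Ars Combin., 19 (1985), pp.~69--72.

\bibitem{MW}
{\sc A.~Munemasa and Y.~Watatani}, {\em Paires orthogonales de sous-alg\`ebres involutives}, C. R. Acad. Sci. Paris, 314 (1992), pp.~329--331.

\bibitem{Nicoara}
{\sc R.~Nicoar\u{a}}, {\em A finiteness result for commuting squares of matrix algebras}, J. Operator Theory, 55 (2006), pp.~295--310.

\bibitem{Nomura}
{\sc K.~Nomura}, {\em Type II matrices of size five}, Graphs Combin., 15 (1999), pp.~79--92.

\bibitem{Paley}
{\sc R.~E. A.~C. Paley}, {\em On orthogonal matrices}, J. Math. Phys., 12 (1933), pp.~311--320.

\bibitem{Petrescu}
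{\sc M.~Petrescu}, {\em Existence of continuous families of complex Hadamard matrices of certain prime dimensions and related results}, PhD thesis, UCLA, 1997.

\bibitem{Popa}
{\sc S.~Popa}, {\em Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras}, J. Operator Theory, 9 (1983), pp.~253--268.

\bibitem{Sclosa}
{\sc D.~Sclosa}, {\em Kuramoto networks with infinitely many stable equilibria}, arXiv:2207.08182 (2022).

\bibitem{Szollosi}
{\sc F.~Sz\"oll\H{o}si}, {\em Construction, classification and parametrization of complex Hadamard matrices}, PhD thesis, Central European University, 2011.

\bibitem{TZ}
{\sc W.~Tadej and K.~\.Zyczkowski}, {\em A concise guide to complex Hadamard matrices}, Open Syst. Inf. Dyn., 13 (2006), pp.~133--177.

\end{thebibliography}

\end{document}
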